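\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of a theorem of Boij and Zanello]{A short proof of a theorem of Boij and Zanello\\ on Gorenstein $h$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Boij and F.~Zanello proved that $\left(1,\binom{m+3}{3},(m+1)^2,\binom{m+3}{3},1\right)$ is not a Gorenstein $h$-vector for any $m\geq 2$, provided that the characteristic is not two. Their proof rests on M.~Green's description of certain ideals for which his hyperplane restriction bound is sharp. We deduce the theorem in a few lines from the bound itself and Gorenstein duality, over any field. A proof of the special case of the bound that we use is included in an appendix.
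\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main theorem of Boij and Zanello \cite[Theorem 3.1]{BZ}, which excludes an infinite family of sequences, beginning with $(1,10,9,10,1)$, from the $h$-vectors of artinian Gorenstein algebras.

The original argument combines Macaulay's growth theorem with two results of Green. The first is the familiar numerical bound for restriction to a general hyperplane \cite[Theorem 1]{Gr}. The second \cite[Theorem 3]{Gr} says that, in a certain case of equality in that bound, the ideal agrees in the given degree with the ideal of a linear space. This structure theorem is the delicate ingredient. Its first proof had a gap, for which a repair due to Green is sketched in the appendix of \cite{BZ}, and it is false in characteristic two.

Later work has also relied on the geometry of extremal Hilbert functions. Migliore and Zanello \cite{MZ} used Gotzmann's persistence theorem to classify, in any characteristic, the Gorenstein $h$-vectors of socle degree four and codimension at most $17$. This covers the first member of the family, and a remark in their paper covers the second. Ahn, Migliore and Shin \cite{AMS} extended Green's structure theorems in characteristic zero in order to exclude $(1,19,17,19,1)$. Further cases are treated in \cite{BGIZ}.

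Our proof uses no structure theorem, and neither Macaulay's nor Gotzmann's theorem. The idea is the following. In a hypothetical algebra $A$, we take a quadric $q$ annihilated by one general linear form. A dimension count shows that $q$ is a multiple of a second general linear form. Passing to $A/(q)$ therefore lowers the dimension in degree three without changing the general hyperplane restriction, and Green's bound leaves no room for this.

Restricting to two hyperplanes at once is a device from Green's own proof. It is also used in \cite{AMS}, where it is shown that sharpness of the bound persists under further restrictions, and where sharpness is studied together with the injectivity of multiplication by a linear form. What we add is the passage to $A/(q)$. The characteristic plays no role in it, so the theorem also holds in characteristic two; as far as we know, this is new for arbitrary $m$.

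\section{Green's bound and Gorenstein duality}

We first fix the notation and collect the facts we need. All algebras are standard graded over a field $k$, and we write $h_d(B)=\dim_k B_d$. Extending $k$ changes neither the Hilbert function nor the Gorenstein property, so we assume throughout that $k$ is infinite. A statement holds for a \emph{general} linear form of $B$ if it holds on a non-empty Zariski open subset of $B_1$.

Of Green's bound we need only the following case, which is valid in every characteristic.

\begin{thm}[Green]\label{green}
Let $B$ be a standard graded algebra, $L$ a general linear form of $B$, and $n\geq 1$ an integer.
\begin{itemize}
\item[$i)$] If $h_3(B)\leq\binom{n+3}{3}$, then $h_3(B/(L))\leq\binom{n+2}{3}$.
\item[$ii)$] If $h_3(B)<\binom{n+3}{3}$, then $h_3(B/(L))<\binom{n+2}{3}$.
\end{itemize}
\end{thm}

\begin{proof}
Both parts are instances of \cite[Theorem 1]{Gr}; see also \cite[Theorem 4.2.12]{BH}. A direct proof is given in the appendix.
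\end{proof}

Now let $A$ be an artinian Gorenstein algebra of socle degree four, so that the multiplication pairings $A_i\times A_{4-i}\to A_4\cong k$ are perfect. For any linear form $L$, the maps $\cdot L\colon A_1\to A_2$ and $\cdot L\colon A_2\to A_3$ are dual to each other, and hence have the same rank. This gives
\begin{equation}\label{sym}
h_3(A/(L))-h_2(A/(L))=h_3(A)-h_2(A),
\end{equation}
an observation that goes back to Stanley \cite{St}. Duality also supplies the quadric mentioned in the introduction.

\begin{lem}\label{quadric}
With $A$ as above, suppose that $h_2(A)<h_3(A)$. Then, for every linear form $M$, there is $q\in A_2$ such that $Mq=0$ and $qA_1\neq 0$.
\end{lem}

\begin{proof}
We have $MA_1\neq A_2$, since otherwise $MA_2=A_3$ and $h_2(A)\geq h_3(A)$. Choose a non-zero $q\in A_2$ orthogonal to $MA_1$. Then $MqA_1=0$, so $Mq=0$. Moreover $qA_2\neq 0$, so $qA_1\neq 0$.
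\end{proof}

\section{The main result}

Migliore, Nagel and Zanello \cite[Theorem 4]{MNZ} gave a lower bound for the degree two entry of a Gorenstein $h$-vector. In socle degree four and codimension $\binom{m+3}{3}$, it reads $h_2\geq (m+1)^2$. The theorem of Boij and Zanello, stated here without their assumption on the characteristic, says that equality cannot hold.

\begin{thm}\label{main}
Let $m\geq 2$. Over any field, there is no artinian Gorenstein algebra with $h$-vector
$$\left(1,\binom{m+3}{3},(m+1)^2,\binom{m+3}{3},1\right).$$
\end{thm}

\begin{proof}
Suppose that $A$ is such an algebra. Since $(m+1)^2=\binom{m+2}{2}+\binom{m+1}{2}$, we have $h_3(A)-h_2(A)=\binom{m+1}{3}>0$. By \eqref{sym} and the rank-nullity theorem, any two linear forms $L$ and $M$ satisfy
\begin{equation}\label{key}
h_3(A/(L,M))=\binom{m+1}{3}+\dim_k\ker\left((A/(L))_2\xrightarrow{\ \cdot M\ }(A/(L))_3\right).
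\end{equation}

Fix a general linear form $M$, and take $q$ as in Lemma \ref{quadric}. By Theorem \ref{green}~$i)$, and because $qA_1\neq 0$,
$$h_3(A/(M))\leq\binom{m+2}{3}\qquad\text{and}\qquad h_3(A/(q))<\binom{m+3}{3}.$$
Now choose $L\in A_1$ general for both $A/(M)$ and $A/(q)$. Applying Theorem \ref{green}~$i)$ to the first algebra with $n=m-1$, and Theorem \ref{green}~$ii)$ to the second with $n=m$, we obtain
$$h_3(A/(L,M))\leq\binom{m+1}{3}\qquad\text{and}\qquad h_3(A/(L,q))<\binom{m+2}{3}.$$

By the first inequality, the kernel in \eqref{key} is zero. Since $Mq=0$, it follows that $q\in(L)$. The second inequality therefore says that $h_3(A/(L))<\binom{m+2}{3}$. But then Theorem \ref{green}~$ii)$, with $n=m-1$, gives $h_3(A/(L,M'))<\binom{m+1}{3}$ for a general linear form $M'$. This contradicts \eqref{key} for the pair $L,M'$.
\end{proof}

\begin{rem}
The structure theorem used in \cite{BZ} fails in characteristic two for exactly the values that occur above (compare \cite[Remark 2.4]{BZ}). Indeed, let $\operatorname{char}k=2$ and $B=k[x_1,\dots,x_{m+3}]/(x_1^2,\dots,x_{m+3}^2)$. Every linear form of $B$ has square zero, so for $L\neq0$ the quotient $B/(L)$ is the analogous algebra in $m+2$ variables. Thus $h_3(B)=\binom{m+3}{3}$ and $h_3(B/(L))=\binom{m+2}{3}$, although the cubics in the defining ideal of $B$ have no common zero in projective space.
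\end{rem}

\section{Appendix}

To make the note self-contained, we prove Theorem \ref{green}. The argument is Green's double induction \cite{Gr}, specialized so that no binomial expansions are needed.

\begin{prop}\label{ind}
Let $n,d\geq 1$, and let $B$ be a standard graded algebra such that $h_d(B/(M))\geq\binom{n+d-1}{d}$ for every linear form $M$. Then some linear form $L$ satisfies
$$\dim_k LB_{d-1}\geq\binom{n+d-1}{d-1}.$$
In particular, $h_d(B)\geq\binom{n+d}{d}$.
\end{prop}

\begin{proof}
The last assertion follows from the first, because $h_d(B)=h_d(B/(L))+\dim_k LB_{d-1}$. We prove the first by induction on $n+d$. For $d=1$ it only says that $B_1\neq 0$, which is clear, so let $d\geq 2$.

Choose a pair of linear forms $L,M$ minimizing $h_d(B/(L,M))$, and set $C=B/(0:L)$. For this $L$, the forms $M$ attaining the minimum make up a non-empty open set, so we may assume that $M$ also minimizes $h_{d-1}(C/(M))$. Set $D=B/(M)$. Then $h_d(D)\geq\binom{n+d-1}{d}$, and $L$ minimizes $h_d(D/(L))$. We claim that
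\begin{equation}\label{claim}
\dim_k LD_{d-1}\geq\binom{n+d-2}{d-1}.
\end{equation}
If $n=1$, this says that $LD_{d-1}\neq 0$, which holds by the choice of $L$ because $D_d\neq 0$. Let $n\geq 2$. If $h_d(D/(L))\geq\binom{n+d-2}{d}$, then \eqref{claim} follows from the case $(n-1,d)$ applied to $D$, again by the choice of $L$. Otherwise,
$$\dim_k LD_{d-1}=h_d(D)-h_d(D/(L))>\binom{n+d-1}{d}-\binom{n+d-2}{d},$$
and \eqref{claim} holds as well.

Multiplication by $L$ induces a surjection $(C/(M))_{d-1}\to LD_{d-1}$, so $h_{d-1}(C/(M))\geq\binom{n+d-2}{d-1}$. By the choice of $M$, the case $(n,d-1)$ applies to $C$, and gives
$$\dim_k LB_{d-1}=h_{d-1}(C)\geq\binom{n+d-1}{d-1},$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
A general $L$ minimizes $h_3(B/(L))$, or equivalently maximizes $\dim_k LB_2$. Hence, if $h_3(B/(L))=\binom{n+2}{3}+\varepsilon$ with $\varepsilon\geq 0$, then Proposition \ref{ind} with $d=3$ gives
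$$h_3(B)\geq\binom{n+2}{3}+\varepsilon+\binom{n+2}{2}=\binom{n+3}{3}+\varepsilon.$$
Both parts follow.
\end{proof}

\end{document}
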